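\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=3.3cm,right=3.3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cyl}{Cyl}
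\DeclareMathOperator{\sh}{sh}

\title{$G$-symmetric spectra without homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hausmann's theorem that symmetric spectra with an action of a finite group $G$ carry proper flat and projective stable model structures for every $G$-set universe, together with their comparison to the $G$-orthogonal spectra of Mandell and May and to Mandell's equivariant symmetric spectra. The proof uses neither stable homotopy groups nor semistability. It rests on the fact that a map which is invertible up to a single shift is a stable equivalence.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a finite group. Two standard models of $G$-equivariant stable homotopy theory are the $G$-orthogonal spectra of \cite{MM02} and the equivariant symmetric spectra of \cite{Man04}. Hausmann \cite{Hau17} showed that one can just as well use $G$-objects in the symmetric spectra of \cite{HSS00}. Their homotopy theory depends on a $G$-set universe, that is, a countably infinite $G$-set $\U$ with $\U\cong\U\sqcup\U$. The purpose of this paper is to give a simpler proof of his main result.

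\begin{thmx}[Hausmann; Corollaries \ref{cor:four}, \ref{cor:variants} and Theorems \ref{theo:orth}, \ref{theo:mandell}]
Let $\U$ be a $G$-set universe.
\begin{enumerate}
\item On $G$-symmetric spectra of spaces or of simplicial sets, the $G^\U$-stable equivalences are the weak equivalences of four proper, cofibrantly generated model structures. Their cofibrations are the $G$-flat, the positive $G$-flat, the $G^\U$-projective and the positive $G^\U$-projective ones. All these model categories are Quillen equivalent.
\item The forgetful functor from $G$-orthogonal spectra, with the strong projective stable model structure for $\R[\U]$, is a right Quillen equivalence to the $G^\U$-projective structure. Hence the structures in (1) are Quillen equivalent to that of \cite{MM02} for the universe $\R[\U]$.
\item If $\U$ consists of copies of $G/N$ for a normal subgroup $N$, then the forgetful functor from the simplicial $G^\U$-projective structure to the $G\Sigma_{G/N}$-spectra of \cite{Man04} is a right Quillen equivalence.
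\end{enumerate}
\end{thmx}

The proof in \cite{Hau17} goes through the naive equivariant homotopy groups. It uses their suspension isomorphism, their long exact sequences and their behavior under induction. An infinite mapping telescope and the theory of semistability then relate these groups to stable equivalences. The flat case requires in addition mixed model structures on the levels and a computation of fixed points which shows that they fit together. Finally, (2) uses compact generators of the triangulated homotopy category, and (3) relies on Mandell's comparison theorem. None of these ingredients appears below.

\subsection*{The shift criterion}
For a finite $G$-set $M\subset\U$ there is a natural map $\ta\colon X\to\Omega^M\sh^MX$. If the naturality square of a map $f$ has a diagonal $g$ up to homotopy, then $f$ is a stable equivalence, since $g$ provides an explicit inverse to precomposition with $f$ on maps into $\Omega$-spectra (Lemma \ref{lem:shift}). We use this argument three times.
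\begin{itemize}
\item It shows that positive level equivalences are stable equivalences.
\item Applied to two explicit maps between homotopy fiber and mapping cone, it shows that stable equivalences are detected on homotopy fibers. This yields the model structures and their right properness.
\item Applied to a rotation of linear isometries, it shows that the generating stable equivalences of orthogonal spectra remain stable equivalences after forgetting. This yields (2) and (3) by a single argument.
\end{itemize}
A second simplification is that the four model structures are constructed at once. For each generator we add its positive projective replacement to the set of maps to be inverted, and we never need to know what this replacement looks like.

\subsection*{Relation to earlier work}
The theorem and the notions in it are Hausmann's; the flat structure goes back non-equivariantly to Shipley \cite{Shi04}. The shift criterion is a one-step version of the retract argument which is applied to a telescope in \cite[Thm.~3.1.11]{HSS00} and in \cite[Sec.~3]{Hau17}. The outline of Sections \ref{sec:stable} and \ref{sec:comparison}, in particular the use of mapping cylinders and the reduction of the unit to free spectra, follows \cite[Secs.~9, 10]{MMSS01}. The map from homotopy fiber to looped cone is classical \cite[Ch.~8]{May99}, as is the rotation, which is the usual way of contracting spaces of isometries. Section \ref{sec:fibers} is similar in spirit to Goodwillie's lemma on factoring maps of cubes through cartesian ones, cf.~\cite{Rez13}.

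Hovey \cite{Hov01}, and Hovey and White \cite{HW13} for $G$-orthogonal spectra, construct stable model structures without homotopy groups by left Bousfield localization. That method does not by itself give right properness. Malkiewich and Sarazola \cite{MS24} give a short existence proof in the non-equivariant projective case, starting from the stable model structure on sequential spectra. Our proof of (1) assumes no result of stable homotopy theory. From \cite{MM02} and \cite{Man04} we only take the description of the model categories named in (2) and (3). The further topics of \cite{Hau17}, such as ring spectra and the norm, are not treated here.

\tableofcontents

\section{$G$-symmetric spectra and their variants}

\subsection{Conventions}
A \emph{space} is a compactly generated weak Hausdorff space or a simplicial set. In the simplicial case a $G$-CW complex means any $G$-simplicial set. We write $\map$ and $\map_H$ for the spaces of all based maps and of $H$-equivariant ones, $i_k$ for the inclusion $\partial\Delta^k_+\to\Delta^k_+$, and $\pp$ for the pushout product. We use basic unstable homotopy theory freely. In particular, fixed points of finite groups commute with realization, with pushouts along closed inclusions and with transfinite composites of closed inclusions.

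All model structures come from the following \emph{recognition theorem} \cite[Thm.~2.1.19]{Hov99}. In a bicomplete category, let $\mathcal W$ be a subcategory which satisfies 2-out-of-3 and is closed under retracts. Let $I$ and $J$ be sets of maps permitting the small object argument. Suppose that relative $J$-cell complexes are $I$-cofibrations and lie in $\mathcal W$, and that the $I$-injective maps are exactly the $J$-injective maps in $\mathcal W$. Then $I$ and $J$ generate a model structure with weak equivalences $\mathcal W$. The smallness condition always holds below, as every spectrum is small relative to levelwise closed inclusions.

\subsection{Definitions}
Fix $G$ and $\U$. We treat four \emph{settings} in parallel. Each consists of groups $D_n$, a based $G$-sphere $T$, and for every $H\leq G$ a set of homomorphisms $v\colon H\to D_n$, called the \emph{$H$-indices of level $n$}.
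\begin{center}
\begin{tabular}{cccl}
 & $D_n$ & $T$ & $H$-indices\\ \hline
(a) & $\Sigma_n$ & $S^1$ & $H$-sets which embed into $\U$\\
(b) & $\Sigma_n$ & $S^{G/N}$ & trivial homomorphisms\\
(c) & $O(n)$ & $S^1$ & $H$-representations which embed into $\R[\U]$\\
(d) & $O(n)$ & $S^1$ & restrictions of $G$-representations which embed into $\R[\U]$
\end{tabular}
\end{center}
Setting (b) is considered only if $\U$ consists of copies of $G/N$, and (c) and (d) only over topological spaces.

\begin{Def}[Spectra]
A \emph{spectrum} $X$ is a sequence of based $(G\times D_n)$-spaces $X_n$ with structure maps $X_n\wedge T\to X_{n+1}$ whose iterates $X_n\wedge T^{\wedge k}\to X_{n+k}$ are $(G\times D_n\times D_k)$-equivariant. Morphisms are sequences of equivariant maps compatible with the structure maps. They form a space $\Map(X,Y)$.
\end{Def}

Thus (a) gives $G$-symmetric spectra, (b) gives $G\Sigma_{G/N}$-spectra, and (c) and (d) both give $G$-orthogonal spectra. Limits, colimits, and the functors $K\wedge-$ and $\map(K,-)$ for a based $G$-space $K$ are formed levelwise.

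For an $H$-index $v$ of level $n$, let $X(v)$ and $S^v$ be $X_n$ and $T^{\wedge n}$ with $h\in H$ acting as $(h,v(h))$. Indices are closed under block sum and under restriction to subgroups; we suppress restriction from the notation. The structure maps give $H$-maps $X(v)\wedge S^w\to X(v+w)$. An index is \emph{positive} if its level is not $0$.

We fix a positive $G$-index $e$, namely an orbit of $\U$ in (a) and the trivial index of level $1$ otherwise. In every case $S^e$ is the sphere of a representation with a nonzero fixed vector. So its fixed point spaces are connected, and topologically $S^e\cong S^1\wedge S^{e'}$ for a representation sphere $S^{e'}$.

\begin{Def}[Free spectra]
Let $\Gr_n$ be left adjoint to $X\mapsto X_n$, with values in based $(G\times D_n)$-spaces, and $\Fr_v$ left adjoint to $X\mapsto X(v)$, with values in based $H$-spaces. For a finite subgroup $\Gamma\leq G\times D_n$ put $P_\Gamma=\Gr_n((G\times D_n)/\Gamma_+)$. For $H$-indices $v,w$ let
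\[ \lambda_{v,w}\colon \Fr_{v+w}S^w\to\Fr_vS^0 \]
be the map which corepresents the adjoint structure map
\begin{equation}\label{eq:omega} X(v)^H\to\map_H(S^w,X(v+w)). \end{equation}
\end{Def}

We have $\Map(P_\Gamma,X)=X_n^\Gamma$, and $\Fr_vS^0=P_\Gamma$ if $\Gamma$ is the graph of $v$. The spectrum $P_\Gamma$ is trivial below level $n$, and its level $n+k$ is the based equivariant CW complex $(G\times D_{n+k})_+\wedge_{\Gamma\times D_k}T^{\wedge k}$.

\begin{Def}[Shift]
For a $G$-index $m$, the spectrum $\sh^mX$ is given by $(\sh^mX)(v)=X(m+v)$. The maps $S^m\wedge X(v)\to X(v+m)\cong X(m+v)$ form a natural morphism $\alpha\colon S^m\wedge X\to\sh^mX$. We write its adjoint as
\[ \ta_X\colon X\to R^mX=\map(S^m,\sh^mX). \]
\end{Def}

\subsection{Level model structures}
A \emph{collection} $\A$ consists of a set $\A_n$ of finite subgroups of $G\times D_n$ for every $n\geq0$. A map $f$ is an \emph{$\A$-level equivalence} or \emph{$\A$-level fibration} if $f_n^\Gamma$ is a weak equivalence or fibration for all $n$ and all $\Gamma\in\A_n$. For $\Gamma$ running through $\A$, let $I_\A$ consist of the maps $P_\Gamma\wedge i_k$, and $J_\A$ of the maps $P_\Gamma\wedge j_+$ with $j$ a horn inclusion.

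\begin{Prop}[Level model structures]\label{prop:level}
The sets $I_\A$ and $J_\A$ generate a topological, respectively simplicial, model structure with these weak equivalences and fibrations.
\end{Prop}
\begin{proof}
By adjunction the $J_\A$-injective maps are the $\A$-level fibrations, and the $I_\A$-injective maps are the acyclic ones. A pushout of a map in $J_\A$ is, after realization, the inclusion of a deformation retract. So relative $J_\A$-cell complexes are $\A$-level equivalences and the recognition theorem applies. The enrichment axiom is inherited from spaces, since $X\mapsto X_n^\Gamma$ preserves pullbacks and cotensors.
\end{proof}

We call the cofibrations of this structure \emph{$\A$-cofibrations}. Let $\PP$ be the collection of graphs of indices, and let $\A^+$ arise from $\A$ by making $\A_0$ empty. For $\A=\PP$ we speak of \emph{level equivalences}, \emph{level fibrations} and \emph{projective} (that is, cofibrant) spectra, and we write $[X,Y]$ for the morphisms in the homotopy category. For $\A=\PP^+$ we add the word \emph{positive}.

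The cofibrations of \cite[Sec.~2]{Hau17} are defined by latching maps. Recall that $f\colon X\to Y$ is filtered by relative skeleta, starting with $X$. If $L_n[f]$ is level $n$ of the $(n-1)$-skeleton, then the $n$-skeleton is the pushout along $\Gr_n$ of the \emph{latching map} $L_n[f]\to Y_n$.

\begin{Lemma}\label{lem:latching}
In setting (a), a map $f$ is an $\A$-cofibration if and only if for all $n$ its $n$-th latching map is a retract of a relative cell complex with cells $(G\times\Sigma_n)/\Gamma\times\Delta^k$, $\Gamma\in\A_n$.
\end{Lemma}
\begin{proof}
The skeleton filtration shows that the condition is sufficient. Conversely, put $X^{-1}=X$. Inductively factor $X^{n-1}_n\to Y_n$ as a relative cell complex $u_n$ of this kind followed by a map which is an acyclic fibration on $\Gamma$-fixed points for all $\Gamma\in\A_n$. Let $X^n$ be the pushout of $X^{n-1}$ along $\Gr_nu_n$; this changes no level below $n$. In the colimit, $X\to X^\infty$ has latching maps $u_n$ and $X^\infty\to Y$ is $I_\A$-injective. An $\A$-cofibration $f$ is therefore a retract of $X\to X^\infty$, and its latching maps are retracts of the $u_n$.
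\end{proof}

Hence the $G^\U$-projective cofibrations are the $\PP$-cofibrations, and the $G$-flat cofibrations are those for the collection of all subgroups. The positive versions correspond to passing from $\A$ to $\A^+$.

\subsection{$\Omega$-spectra and stable equivalences}

\begin{Def}[Stable equivalences]
An \emph{$\Omega$-spectrum} is a level fibrant spectrum for which all maps \eqref{eq:omega} are weak equivalences. For a \emph{positive $\Omega$-spectrum} both conditions are only required at positive indices $v$. A map $f$ is a \emph{stable equivalence} if $[f,Z]$ is bijective for every $\Omega$-spectrum $Z$. A spectrum $X$ is \emph{stably contractible} if $X\to *$ is a stable equivalence.
\end{Def}

In setting (a) these are the $G^\U\Omega$-spectra and $G^\U$-stable equivalences of \cite{Hau17}. Stable equivalences satisfy 2-out-of-3, are closed under retracts and contain the level equivalences. By the Yoneda lemma, a stable equivalence of $\Omega$-spectra is a level equivalence.

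\begin{Example}\label{exa:lambda}
The maps $\lambda_{v,w}$ are stable equivalences, because their sources and targets are projective and $\Map(\lambda_{v,w},Z)$ is the map \eqref{eq:omega}.
\end{Example}

\begin{Lemma}\label{lem:loops}
Let $K$ be a based $G$-CW complex and $m$ a $G$-index.
\begin{enumerate}[(i)]
\item The functors $\map(K,-)$ and $\sh^m$ preserve level fibrations, level equivalences between level fibrant spectra, and $\Omega$-spectra. For an $\Omega$-spectrum $Z$, the map $\ta\colon Z\to R^mZ$ is a level equivalence.
\item If $Z$ is a positive $\Omega$-spectrum, then $R^eZ$ is an $\Omega$-spectrum and $\ta\colon Z\to R^eZ$ is a positive level equivalence.
\item In settings (a) and (b), a map $f$ of simplicial spectra is a stable equivalence if and only if its realization $|f|$ is one.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since indices restrict to subgroups, each condition on $H$-fixed points above also holds for all subgroups of $H$. The functor $\map_H(K,-)$ takes such genuine $H$-fibrations to fibrations, and genuine $H$-equivalences of fibrant $H$-spaces to weak equivalences. The rest of (i) and (ii) is immediate from the definitions, noting that $e+v$ is always positive.

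Realization and the singular complex $\Sing$ induce inverse equivalences of the level homotopy categories. A topological spectrum is an $\Omega$-spectrum if and only if its singular complex is, and a simplicial $\Omega$-spectrum $Z$ is level equivalent to the $\Omega$-spectrum $\Sing|Z|$. This gives (iii).
\end{proof}

\section{Properties of stable equivalences}
In this section all spectra are topological, in any of the four settings. In particular they are all level fibrant. So $\map(K,-)$, $\sh^m$, $R^m$ and the transformation $\ta$ descend to the level homotopy category.

\subsection{Colimits and smash products}
Call $f$ a \emph{level $h$-cofibration} if $f(v)$ has the unbased $H$-equivariant homotopy extension property for every $H$-index $v$. Call $X$ \emph{well-based} if $*\to X$ is one. By the description of $P_\Gamma$, every $\A$-cofibration is a level $h$-cofibration.

\begin{Prop}\label{prop:glue}\leavevmode
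\begin{enumerate}[(i)]
\item A map $f$ of projective spectra is a stable equivalence if and only if $\Map(f,Z)$ is a weak equivalence for every $\Omega$-spectrum $Z$.
\item Pushouts along level $h$-cofibrations, and colimits of transfinite sequences of level $h$-cofibrations, take objectwise stable equivalences of diagrams to stable equivalences. In particular, the stable equivalences which are level $h$-cofibrations are closed under pushouts and transfinite composition.
\item For a based $G$-CW complex $K$, the functor $K\wedge-$ preserves stable equivalences of well-based spectra. For a $G$-index $m$, the functor $S^m\wedge-$ also reflects them.
\item If a level $h$-cofibration $f$ of well-based spectra is a stable equivalence, then so is $f\pp i_k$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) For projective $X$ and a CW complex $K$, the set $[X,\map(K_+,Z)]$ is the set of free homotopy classes of maps $K\to\Map(X,Z)$. Now use that $\map(K_+,Z)$ is an $\Omega$-spectrum.

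(ii) These colimits preserve level equivalences, by the classical gluing lemmas applied on fixed points. We may therefore replace the diagrams by level equivalent ones which consist of projective spectra and $\PP$-cofibrations. Then $\Map(-,Z)$ turns the colimits into pullbacks along, and limits of towers of, Serre fibrations. These preserve weak equivalences, so (i) applies.

(iii) Since $(K\wedge X(v))^H=K^H\wedge X(v)^H$, the functor $K\wedge-$ preserves level equivalences of well-based spectra. It is left Quillen for the level structure by Lemma \ref{lem:loops}. Hence $[K\wedge X,Z]\cong[X,\map(K,Z)]$ for well-based $X$, which proves the first claim. The second follows from $[S^m\wedge X,\sh^mZ]\cong[X,R^mZ]\cong[X,Z]$.

(iv) By (iii), $f\wedge\partial\Delta^k_+$ and $f\wedge\Delta^k_+$ are stable equivalences. Apply (ii) and 2-out-of-3.
\end{proof}

\subsection{The shift criterion}

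\begin{Lemma}[Shift criterion]\label{lem:shift}
Let $f\colon X\to Y$ be a map of spectra. Suppose there are a $G$-index $m$ and an element $g\in[Y,R^mX]$ such that $g\circ f=\ta_X$ and $R^mf\circ g=\ta_Y$ in the level homotopy category. Then $f$ is a stable equivalence.
\end{Lemma}
\begin{proof}
For an $\Omega$-spectrum $Z$, define $\theta\colon[X,Z]\to[Y,Z]$ by $\theta(u)=\ta_Z^{-1}\circ R^mu\circ g$. By naturality of $\ta$,
\[ \theta(u)\circ f=\ta_Z^{-1}\circ R^mu\circ\ta_X=u,\qquad \theta(u'\circ f)=\ta_Z^{-1}\circ R^mu'\circ\ta_Y=u'. \]
So $\theta$ is inverse to $[f,Z]$.
\end{proof}

\begin{Cor}\label{cor:positive}
Every positive level equivalence $f$ is a stable equivalence.
\end{Cor}
\begin{proof}
The map $R^ef$ is a level equivalence. Take $g=(R^ef)^{-1}\circ\ta_Y$.
\end{proof}

\subsection{Homotopy fibers}\label{sec:fibers}
Give $[0,1]$ the basepoint $0$, and put $S^1=[0,1]/\{0,1\}$ and $\Sigma X=X\wedge S^1$. The levelwise mapping cone and homotopy fiber of $f\colon X\to Y$ are
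\[ C(f)=(X\wedge[0,1])\cup_f Y,\qquad \fib(f)=\{(x,\omega)\in X\times\map([0,1],Y)\mid \omega(1)=f(x)\}. \]
Let $BX=\map(S^{e'},\sh^eX)$. We identify both $\Omega B$ and $B\Omega$ with $R^e$, and let $\beta\colon\Sigma X\to BX$ be adjoint to $\ta$.

\begin{Lemma}\label{lem:ab}
There are maps $a\colon\fib(f)\to\Omega C(f)$ and $b\colon C(f)\to B\fib(f)$ such that $Ba\circ b$ is homotopic to $\ta_{C(f)}$, and $\Omega b\circ a$ is homotopic to $\ta_{\fib(f)}$ followed by reversal of loops.
\end{Lemma}
\begin{proof}
First let $f$ be a map of based spaces. Define $a=a_f$ and $c\colon C(f)\to\fib(\Sigma f)$ by
\[
a(x,\omega)(s)=\begin{cases}\omega(2s)& s\leq\frac12,\\ x\wedge(2-2s)& s\geq\frac12,\end{cases}
\qquad
\begin{aligned} c(y)&=(*,\ r\mapsto y\wedge r),\\ c(x\wedge t)&=(x\wedge t,\ r\mapsto f(x)\wedge rt).\end{aligned}
\]
Let $E=[0,1]\wedge S^1$, a disc with boundary circle $\partial E=\{0,1\}\wedge S^1$. A point of $\Omega\fib(\Sigma f)$ is a map of arrows from $\partial E\to E$ to $\Sigma f$. Dually, $\Sigma C(f)=C(\Sigma f)$ is the pushout of $X\wedge E\leftarrow X\wedge\partial E\to Y\wedge\partial E$. So based self-maps of the pair $(E,\partial E)$ act on both spaces. Consider the self-maps
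\[
\phi(t\wedge s)=\begin{cases}2s\wedge t& s\leq\frac12,\\ 1\wedge t(2-2s)& s\geq\frac12,\end{cases}
\qquad
\psi(t\wedge s)=\begin{cases}1\wedge 2st& s\leq\frac12,\\ (2-2s)\wedge t& s\geq\frac12.\end{cases}
\]
Substituting the formulas shows that $\Omega c\circ a_f$ is the map $\eta\colon(x,\omega)\mapsto(x\wedge S^1,\omega\wedge S^1)$ followed by the action of $\phi$, and that $a_{\Sigma f}\circ c$ is adjoint to the action of $\psi$ on $\Sigma C(f)$. On $\partial E$ the map $\phi$ has degree $-1$ and $\psi$ has degree $1$. As $E$ is contractible, $\phi$ is homotopic to $t\wedge s\mapsto t\wedge(1-s)$ and $\psi$ to the identity, through based maps of pairs. Hence $\Omega c\circ a_f$ is homotopic to the reverse of $\eta$, and $a_{\Sigma f}\circ c$ to the unit $C(f)\to\Omega\Sigma C(f)$.

These maps and homotopies are natural in $f$. They therefore commute with group actions and structure maps, and apply levelwise to spectra. Let $b$ be $c$ followed by $\beta_*\colon\fib(\Sigma f)\to\fib(Bf)=B\fib(f)$. We have $\Omega\beta_*\circ\eta=\ta_{\fib(f)}$ by definition of $\beta$, and $Ba_f\circ\beta_*=\Omega\beta_{C(f)}\circ a_{\Sigma f}$ by naturality of $a$. Both claims follow.
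\end{proof}

\begin{Prop}[Detection on fibers]\label{prop:fiber}
A map $f\colon X\to Y$ is a stable equivalence if and only if $\fib(f)$ is stably contractible.
\end{Prop}
\begin{proof}
Homotopy fibers preserve level equivalences, so we may assume that $X$ and $Y$, and hence $C(f)$, are projective. Let $Z$ range over the $\Omega$-spectra, and recall that $BZ$ and $\Omega Z$ are again $\Omega$-spectra.

The space $\Map(C(f),Z)$ is the homotopy fiber of $\Map(f,Z)$. So if $f$ is a stable equivalence, then $C(f)$ is stably contractible. Conversely, if $\Map(C(f),BZ)$ is weakly contractible, then $\Omega\Map(f,BZ)=\Map(f,R^eZ)$ is a weak equivalence, and hence so is $\Map(f,Z)$. It remains to compare $C(f)$ with $\fib(f)$.

Suppose that $C(f)$ is stably contractible and let $u\in[\fib(f),Z]$. Up to reversal of loops, $\ta_Z\circ u=\Omega Bu\circ\ta_{\fib(f)}$ equals $\Omega(Bu\circ b)\circ a$. This is zero because $Bu\circ b\in[C(f),BZ]=0$. Thus $u=0$.

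Suppose that $\fib(f)$ is stably contractible and let $u\in[C(f),Z]$. Then $\ta_Z\circ u=B(\Omega u\circ a)\circ b$. This is zero because $\Omega u\circ a\in[\fib(f),\Omega Z]=0$. Thus $u=0$.
\end{proof}

\section{Stable model structures}\label{sec:stable}
We now allow simplicial spectra again. The results of the previous section apply to them after realization, by Lemma \ref{lem:loops}(iii). Here we use that realization preserves colimits, finite limits, smash products, $\A$-cofibrations and $\A$-level fibrations.

\begin{Theorem}[Stable model structures]\label{theo:stable}
In each setting and for every collection $\A\supseteq\PP^+$, the $\A$-cofibrations and the stable equivalences determine a proper, cofibrantly generated model structure. The generating acyclic cofibrations can be chosen with cofibrant sources.
\end{Theorem}

Together with Lemma \ref{lem:latching} this gives:

\begin{Cor}[Flat and projective stable model structures]\label{cor:four}
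The flat and the projective $G^\U$-stable model structures, positive or not, exist on $G$-symmetric spectra of spaces and of simplicial sets. They are proper and cofibrantly generated.
\end{Cor}

To prove the theorem, let $\Lambda$ be the set consisting of
\begin{itemize}
\item the maps $\lambda_{v,w}$ with $v$ positive, and
\item for each $\Gamma$ in $\A$, a cofibrant replacement $P_\Gamma^+\to P_\Gamma$ in the positive level model structure.
\end{itemize}
By Example \ref{exa:lambda} and Corollary \ref{cor:positive}, these are stable equivalences between $\A$-cofibrant spectra. Any map $\lambda\colon A\to A'$ of $\A$-cofibrant spectra factors through its mapping cylinder as an $\A$-cofibration $\ol\colon A\to\Cyl(\lambda)$ followed by a homotopy equivalence. We put
\[ J=J_\A\cup\{\ol\pp i_k\mid\lambda\in\Lambda,\ k\geq0\}. \]

\begin{Lemma}\label{lem:inj}
Every $J$-injective stable equivalence $p\colon X\to Y$ is $I_\A$-injective.
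\end{Lemma}
\begin{proof}
The map $p$ is an $\A$-level fibration, and we must show that it is an $\A$-level equivalence. For $\lambda\colon A\to A'$ in $\Lambda$, the map $\Map(A,p)$ is a fibration, and by adjunction
\[ \Map(\Cyl(\lambda),X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(\Cyl(\lambda),Y) \]
is an acyclic fibration. Since acyclic fibrations are stable under pullback, we find:
\begin{equation}\label{eq:star}
\text{if $\Map(A,p)$ is a weak equivalence, then so is $\Map(A',p)$.}
\end{equation}

Let $F$ be the fiber of $p$ over the basepoint. Then $F\to*$ is $J$-injective, so $F$ is a positive $\Omega$-spectrum. After realization, $F\to\fib(p)$ is a positive level equivalence. Hence $F$ is stably contractible by Corollary \ref{cor:positive} and Proposition \ref{prop:fiber}. By Lemma \ref{lem:loops}(ii), $R^eF$ is a stably contractible $\Omega$-spectrum, thus level equivalent to a point, and $F(v)^H$ is weakly contractible for every positive $H$-index $v$. In other words, $p(v)^H$ is an acyclic fibration over the path component of the basepoint.

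It follows that $\Map(\Fr_{v+e}S^e,p)=\map_H(S^e,p(v+e))$ is an acyclic fibration. Indeed, we have to lift $S^e\wedge i_k$ against $p(v+e)$ equivariantly, and we do so one cell at a time. A cell of type $H/H'$ poses a lifting problem against $p(v+e)^{H'}$. It lies over the component of the basepoint because $(S^e\wedge\Delta^k_+)^{H'}$ is connected, so it has a solution.

Now \eqref{eq:star} for the maps $\lambda_{v,e}$ shows that $p$ is a positive level equivalence. So $p$ is an acyclic fibration in the positive level model structure, and $\Map(P_\Gamma^+,p)$ is a weak equivalence for every $\Gamma$ in $\A$. By \eqref{eq:star} again, so is $\Map(P_\Gamma,p)=p_n^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stable}]
We apply the recognition theorem to $I_\A$ and $J$. The maps in $J$ are $\A$-cofibrations with cofibrant sources by Proposition \ref{prop:level}, and stable equivalences by Proposition \ref{prop:glue}(iv). So relative $J$-cell complexes are $\A$-cofibrations and, by Proposition \ref{prop:glue}(ii), stable equivalences. An $I_\A$-injective map is $J$-injective. It is also a positive level equivalence, hence a stable equivalence. The converse is Lemma \ref{lem:inj}.

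Left properness is a special case of Proposition \ref{prop:glue}(ii). For right properness, let $f'$ be the pullback of a stable equivalence $f$ along a fibration. The latter is a positive level fibration, so after realization $\fib(f')\to\fib(f)$ is a positive level equivalence. By Corollary \ref{cor:positive} and Proposition \ref{prop:fiber}, $f'$ is a stable equivalence.
\end{proof}

\begin{Cor}\label{cor:variants}
The identity is a left Quillen equivalence from the stable model structure for $\PP^+$ to that for $\A$. In settings (a) and (b), realization is a left Quillen equivalence for each $\A$.
\end{Cor}
\begin{proof}
Both functors preserve cofibrations, and preserve and reflect stable equivalences. The counit $|\Sing X|\to X$ is a level equivalence.
\end{proof}

\section{Comparison to other models}\label{sec:comparison}
From now on each setting carries the stable model structure for $\A=\PP$. We first match these with the structures in the literature, using only the following descriptions.
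\begin{itemize}
\item The $G$-orthogonal spectra indexed on $\R[\U]$ form a category equivalent to that of setting (d) \cite[V.1.5]{MM02}. Their stable model structure has the $\PP$-cofibrations as cofibrations and the $\Omega$-spectra as fibrant objects. Its weak equivalences, the $\underline{\pi}_*$-isomorphisms, contain the level equivalences \cite[III.2.4, III.4.2, III.4.10]{MM02}.
\item The stable model structure on $G\Sigma_{G/N}$-spectra has the $\PP$-cofibrations of the simplicial setting (b) as cofibrations and the $\Omega$-spectra as fibrant objects. Its weak equivalences contain the level equivalences (\cite[Def.~3.1, Thm.~4.1]{Man04}, as recalled in \cite[Sec.~7.2]{Hau17}).
\end{itemize}
In any model structure with these properties, the homotopy classes of maps from $X$ to a fibrant object $Z$ are given by $[X,Z]$, since they can be computed with a cofibrant replacement and a cylinder of the level structure. By the Yoneda lemma its weak equivalences are our stable equivalences. So these are the structures of Theorem \ref{theo:stable} in settings (d) and (b).

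\begin{Lemma}\label{lem:quillen}
Let $U$ be a functor between two of our categories of spectra which has a left adjoint $L$ and preserves level fibrations, level equivalences and $\Omega$-spectra. Then $L$ preserves stable equivalences of projective spectra, and $(L,U)$ is a Quillen pair.
\end{Lemma}
\begin{proof}
The adjunction is a Quillen pair for the level structures. So $L$ preserves cofibrations, and $[LX,Z]\cong[X,UZ]$ for projective $X$ and every $\Omega$-spectrum $Z$. This proves the first claim, which applies in particular to the generating acyclic cofibrations.
\end{proof}

\subsection{Quillen equivalence to $G$-orthogonal spectra}
Let $U$ be one of the following three functors from setting (c) to a topological setting:
\begin{itemize}
\item to (a), restriction along $\Sigma_n\leq O(n)$;
\item to (b), the functor $(UX)_n=X(\R[G/N]^n)$, with $\Sigma_n$ permuting the summands;
\item to (d), the identity.
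\end{itemize}
The functor $U$ commutes with limits, colimits, $K\wedge-$, $\map(K,-)$ and suspension spectra. It has a left adjoint $L$, given by enriched Kan extension, which commutes with $K\wedge-$.

Each index $v$ of the target setting has a linearization $\R v$, an index of setting (c). There are natural identifications $(UX)(v)=X(\R v)$ compatible with sums and structure maps. Hence $U$ satisfies the hypotheses of Lemma \ref{lem:quillen} and preserves level $h$-cofibrations, and $UR^{\R m}=R^mU$ compatibly with $\ta$. Moreover, each finite subset of $\U$ lies in a finite $G$-subset. So every $H$-index of setting (c) is an $H$-summand of $\R m$ for some $G$-index $m$ of the target.

\begin{Theorem}[Quillen equivalence to $G$-orthogonal spectra]\label{theo:orth}
In each of the three cases, $U$ preserves and reflects stable equivalences and $(L,U)$ is a Quillen equivalence.
\end{Theorem}

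The case of (d) shows that the stable equivalences of setting (c) are the $\underline{\pi}_*$-isomorphisms. Thus (c) is the strong projective stable model structure of \cite[Sec.~7.1]{Hau17}, and it is Quillen equivalent to the structure of \cite{MM02}. The case of (a) is then part (2) of the theorem in the introduction.

\begin{Lemma}[Rotation]\label{lem:rotation}
For all $H$-indices $V,W$ of setting (c), the map $U\lambda_{V,W}$ is a stable equivalence.
\end{Lemma}
\begin{proof}
Let $Y_n$ and $X_n$ be the one-point compactifications of
\begin{gather*}
\{(\varphi,z)\mid \varphi\colon V\to\R^n\text{ linear isometric},\ z\in\varphi(V)^\perp\},\\
\{(\varphi,\chi,z)\mid (\varphi,\chi)\colon V\oplus W\to\R^n\text{ linear isometric},\ z\in\varphi(V)^\perp\},
\end{gather*}
respectively. They form orthogonal spectra $Y$ and $X$, whose structure maps append a coordinate to $z$, and $H$ acts on them through $V$ and $W$. By the formula for free spectra, $\Fr_VS^0=G_+\wedge_HY$ and $\Fr_{V+W}S^W=G_+\wedge_HX$, where the factor $S^W$ records the component of $z$ in $\chi(W)$. The map $\lambda_{V,W}$ is induced from the map $\lambda\colon X\to Y$ which forgets $\chi$.

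Choose a $G$-index $m$ of the target and an $H$-equivariant isometric embedding $\epsilon\colon W\to M=\R m$. For $0\leq t\leq\pi/2$ define
\[ g_t\colon S^M\wedge X\to\sh^MX,\qquad u\wedge(\varphi,\chi,z)\mapsto\big((0,\varphi),\ (\cos t\cdot\epsilon,\ \sin t\cdot\chi),\ (u,z)\big), \]
where the three entries take values in $M\oplus\R^n$. This is a homotopy of $H$-equivariant maps of orthogonal spectra with $g_{\pi/2}=\alpha_X$. For $t=0$ the formula does not involve $\chi$, and it defines a map $g\colon S^M\wedge Y\to\sh^MX$ with
\[ g\circ(S^M\wedge\lambda)=g_0\simeq\alpha_X,\qquad \sh^M\lambda\circ g=\alpha_Y. \]
The adjoint $H$-map $Y\to R^MX\to R^M(G_+\wedge_HX)$ extends uniquely to a $G$-map $\widetilde g$ on $G_+\wedge_HY$, and the homotopy extends in the same way. Thus $\widetilde g\circ\lambda_{V,W}\simeq\ta$ and $R^M\lambda_{V,W}\circ\widetilde g=\ta$. Apply $U$ and then Lemma \ref{lem:shift}.
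\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:orth}]
In setting (c), apply the small object argument to the set consisting of $J_\PP$ and all maps $\ol_{V,W}\pp i_k$. It gives a natural relative cell complex $q\colon X\to QX$ such that $QX$ is an $\Omega$-spectrum. By Example \ref{exa:lambda} and Proposition \ref{prop:glue}, $q$ is a stable equivalence. So is $Uq$, by Lemma \ref{lem:rotation} and the same proposition, since $U$ preserves colimits, smash products with spaces, level equivalences and level $h$-cofibrations.

For the first claim it therefore suffices to see that $U$ reflects level equivalences of $\Omega$-spectra. Let $f$ be a map of $\Omega$-spectra such that $Uf$ is a level equivalence. Given an $H$-index $V$, choose $V\oplus W\cong\R m$. Then $f(V)^H$ is weakly equivalent to $\map_H(S^W,(Uf)(m))$, which is a weak equivalence.

Since $U$ preserves and reflects weak equivalences, it remains to show that the unit $X\to ULX$ is a stable equivalence for projective $X$. Call $X$ \emph{good} in that case. The functor $UL$ commutes with colimits and with $K\wedge-$. It takes $\PP$-cofibrations to level $h$-cofibrations and preserves stable equivalences of projective spectra. So goodness is invariant under stable equivalence. By Proposition \ref{prop:glue}, good spectra are closed under smash products with $G$-CW complexes, pushouts along cofibrations, transfinite composites of cofibrations and retracts. Hence we need only treat $X=\Fr_vS^0$ for an $H$-index $v$.

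Choose a $G$-index $m$ whose restriction to $H$ is isomorphic to $w+v$ for some $H$-index $w$. By Proposition \ref{prop:glue}(iii) it suffices to show that $S^m\wedge X$ is good. Consider the map
\[ S^m\wedge X\cong\Fr_v(S^w\wedge S^v)\longrightarrow\Sigma^\infty(G_+\wedge_HS^w) \]
which corepresents $\map_H(S^w,Z_0)\to\map_H(S^w,\map(S^v,Z(v)))$. The latter is a weak equivalence for every $\Omega$-spectrum $Z$, so the former is a stable equivalence of projective spectra. Its target is good, because the unit is an isomorphism on suspension spectra.
\end{proof}

\subsection{Quillen equivalence to Mandell's equivariant symmetric spectra}
Let $\U$ consist of copies of $G/N$. A $G$-symmetric spectrum $X$ of simplicial sets has an underlying $G\Sigma_{G/N}$-spectrum with levels $(U_{G/N}X)_n=X(\{1,\dots,n\}\times G/N)$. Enriched Kan extension provides a left adjoint $L_{G/N}$.

\begin{Theorem}[Quillen equivalence to $G\Sigma_{G/N}$-spectra]\label{theo:mandell}
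The adjunction $(L_{G/N},U_{G/N})$ is a Quillen equivalence between the stable model structure of \cite{Man04} and the $G^\U$-projective stable model structure.
\end{Theorem}
\begin{proof}
It is a Quillen pair by Lemma \ref{lem:quillen}. Write $U_a$ and $U_b$ for the functors of Theorem \ref{theo:orth} with values in settings (a) and (b). Then $U_{G/N}\circ\Sing\circ U_a\cong\Sing\circ U_b$. Both $\Sing\circ U_a$ and $\Sing\circ U_b$ are right Quillen equivalences by Corollary \ref{cor:variants} and Theorem \ref{theo:orth}, and hence so is $U_{G/N}$.
\end{proof}

\end{document}
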